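\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Lower and upper limits in martingale theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\step}{\medskip\noindent$\bullet$\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\maketitle

\noindent{\it 2020 Mathematics Subject Classification.} 60G42, 03E15, 03D32

\noindent{\it Keywords and phrases.} martingale, divergence, oscillation, null set, $G_\delta$ set, computable martingale
\bigskip

\noindent{\bf Abstract.} Lecomte and Zelen\'y showed that the sets of divergence of bounded martingales on the Cantor space are the null $G_{\delta\sigma}$ sets. We prove that the lower and upper limits can also be prescribed at every point of divergence, subject only to the obvious necessary conditions, and that this holds on any filtered probability space. In particular, we determine all the oscillation functions of bounded martingales. On the Cantor space, we also solve the problem without any boundedness assumption. Finally, we characterize the sets of divergence of computable bounded martingales, by a construction which is uniform in parameters.

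\section{Introduction}

We follow [K] for descriptive set theory. We fix a probability space $(\Omega,{\cal S},P)$ and an increasing sequence $({\cal S}_n)_{n\in\omega}$ of $\sigma$-algebras generating $\cal S$. Nothing else is assumed about these objects. The conditional expectation given ${\cal S}_n$ is denoted by $\E_n$. A set is {\bf null} if it is contained in an element of $\cal S$ of probability zero.

\begin{defi} (a) A {\bf process} is a sequence $X=(X_n)_{n\in\omega}$ of everywhere defined real functions on $\Omega$ such that $X_n$ is ${\cal S}_n$-measurable. It is a {\bf martingale} if each $X_n$ is integrable and $\E_nX_{n+1}=X_n$ almost surely.

\noindent (b) We set $\underline X:=\liminf_nX_n$, $\overline X:=\limsup_nX_n$ and $\osc(X):=\inf_m\sup_{p,q\geq m}|X_p-X_q|$. The {\bf set of divergence} $D(X):=\{\osc(X)>0\}$ consists of the points where $X$ has no finite limit.

\noindent (c) Let ${\cal A}:=\bigcup_n{\cal S}_n$. A set is $G_\delta$ if it has the form $\bigcap_j\bigcup_iA_{j,i}$ with $A_{j,i}\in{\cal A}$, and $G_{\delta\sigma}$ if it is a countable union of $G_\delta$ sets.\end{defi}

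By the {\bf Cantor space} we mean $2^\omega$ with the Lebesgue measure $\lambda$, where ${\cal S}_n$ is generated by the sets $N_s:=\{\beta\mid s\subseteq\beta\}$, $s\in2^n$. Here the terms in (c) have their topological meaning. A martingale is then a map $f:2^{<\omega}\to\mathbb R$ with $2f(s)=f(s0)+f(s1)$, via $f_n(\beta)=f(\beta|n)$. We denote by $\cal M$ the set of such maps with values in $[0,1]$, with the product topology. Our starting point is the main result of [Le-Z].

\begin{thm}[Lecomte--Zelen\'y]\label{LZ} A subset of the Cantor space is of the form $D(f)$, with $f\in{\cal M}$, if and only if it is a null $G_{\delta\sigma}$ set.\end{thm}

This is an analogue of Zahorski's theorem on non-differentiability sets [Za]. Karagulyan obtained the corresponding statement for Fourier--Haar series in [Ka1], after the work of Lunina [Lu] on unbounded divergence. The most general results that we know are in [Ka2]. They apply to sequences of localized operators, not necessarily conditional expectations, on spaces with a doubling measure. They give divergence exactly on a null $G_{\delta\sigma}$ set, unbounded divergence exactly on a null $G_\delta$ set, and the inequalities $\liminf\leq0$, $\limsup\geq1$ on a null set, with no control elsewhere. For the divergence of typical martingales, see [Kal-S] and [H].

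These results locate the divergence, but they do not determine which lower and upper limits can occur. This is the question that we answer.

\begin{defi} (a) A pair $(u,v)$ of functions from $\Omega$ into $[-\infty,\infty]$ is {\bf admissible} if $u\leq v$ and the sets $\{u\leq r\}$, $\{v\geq r\}$ are $G_\delta$ for each real $r$. We denote by $D(u,v)$ the complement of the set where $u$ and $v$ are finite and equal.

\noindent (b) A martingale $f$ {\bf realizes} $(u,v)$ if $D(f)=D(u,v)$ and $(\underline f,\overline f)=(u,v)$ at every point of this set. Its {\bf error set} is $\{(\underline f,\overline f)\neq(u,v)\}$.\end{defi}

Note that $\{\overline f\geq r\}=\bigcap_j\bigcup_{n\geq j}\{f_n>r-2^{-j}\}$, and similarly for $\underline f$. So every martingale $f$ realizes an admissible pair, namely $(\underline f,\overline f)$. From now on, $I$ is a non-degenerate closed interval of $\mathbb R$, bounded or not, and $\overline I$ is its closure in $[-\infty,\infty]$. Here is our main result.

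\begin{thm}\label{main} For an admissible pair $(u,v)$ with values in $\overline I$, the following are equivalent:

(a) $D(u,v)$ is null,

(b) $(u,v)$ is realized by an $L^1$-bounded martingale with values in $I$,

(c) for each null set $H$ and each $\varepsilon>0$, $(u,v)$ is realized by a martingale $f$ with values in $I$ whose error set avoids $H$ and has probability less than $\varepsilon$, and such that $\sup_n\E e^{|f_n|}<\infty$ and $f_{n+1}-f_n\to0$ everywhere.\end{thm}

In (c), one can neither allow a non-null $H$ nor require the error set to be null (Proposition \ref{sharp}). The case $u=v$ is a martingale counterpart of the theorem of Petruska and Laczkovich [P-La] on approximately continuous extensions of Baire one functions from null sets.

\begin{cor}\label{osc} (a) A function $o:\Omega\to[0,1]$ is the oscillation of a martingale with values in $[0,1]$ if and only if $\{o\geq r\}$ is a null $G_\delta$ set for each $r>0$. The same condition characterizes the oscillations $o:\Omega\to[0,\infty]$ of non-negative martingales.

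\noindent (b) The sets of divergence of martingales with values in $[0,1]$ are the null $G_{\delta\sigma}$ sets.\end{cor}

Part (b) extends Theorem \ref{LZ} to all measures and filtrations. Part (a) is, to our knowledge, new even on the Cantor space. For instance, the main lemma in [Le-Z] gives an oscillation of at least $\frac12$ on a null $G_\delta$ set and $0$ elsewhere, and we can have exactly $1$ and $0$.

On the Cantor space we can go beyond $L^1$-bounded martingales. Divergence may then occur with positive probability, and a new, topological, obstruction appears.

\begin{thm}\label{all} Let $(u,v)$ be an admissible pair on the Cantor space, and set $W:=\{u=-\infty\}\cap\{v=+\infty\}$. Then $(u,v)$ is realized by a real-valued martingale if and only if

(1) $D(u,v)\setminus W$ is null,

(2) whenever $N_s\setminus W$ is null, $N_s$ meets both $\{v=-\infty\}$ and $\{u=+\infty\}$.

\noindent In this case the error set can be made to avoid any given null set and to have arbitrarily small measure.\end{thm}

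We also determine the computable content of Theorem \ref{LZ}. A set $B\subseteq2^\omega$ is {\bf computably null} if some computable non-negative martingale is unbounded along every point of $B$. It is known that a point fails to be computably random exactly when some computable bounded martingale diverges at it (see the proof of the characterization of computable randomness in [F-Kj-N-S]). Exact exceptional sets of single computable functions are discussed in [N]. For martingales we get the following.

\begin{thm}\label{comp} For $B\subseteq2^\omega$, the following are equivalent:

(a) $B$ is (lightface) ${\it\Sigma}^0_3$ and computably null,

(b) $B=D(f)$ for some computable $f\in{\cal M}$.\end{thm}

The uniform result in [Le-Z] provides a ${\it\Delta}^1_1$-recursive choice of martingales for a family of $G_\delta$ subsets of one fixed null set. For Borel choices we can remove both restrictions.

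\begin{cor}\label{unif} Let $B\subseteq\omega^\omega\times2^\omega$.

\noindent (a) There is a Borel map $F:\omega^\omega\to{\cal M}$ with $B_\alpha=D(F(\alpha))$ for all $\alpha$ if and only if $B$ is Borel and its sections $B_\alpha$ are null $G_{\delta\sigma}$ sets.

\noindent (b) If $B$ is $G_{\delta\sigma}$ and $\bigcup_\alpha B_\alpha$ is null, then $F$ can be chosen continuous.\end{cor}

Our method differs from that of [Le-Z], which relies on the density topology. We first find a process with the required limits. We then evaluate it at a random time, infinite on a given null set, which grows so slowly that the result stays close to a martingale along every trajectory.

\section{Admissible pairs with a null set of divergence}

\noindent{\bf Notation.} Let $G=\bigcap_j\bigcup_iA_{j,i}$ be a $G_\delta$ set. Let $c_n(x)$ be the largest $k\leq n$ such that, for each $j<k$, there is $i\leq n$ with $x\in A_{j,i}\in{\cal S}_n$. Then $(c_n)$ is a non-decreasing integer-valued process which tends to infinity exactly on $G$. We call it a {\bf counter} for $G$.\bigskip

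The first lemma involves no measure. It is a version for filtrations of classical facts about sequences of continuous functions (see [St], and [E] for upper limits on trees).

\begin{lem}\label{rep} If $(u,v)$ is admissible with values in $\overline I$, then there is a process $X$ with values in $I$ such that $(\underline X,\overline X)=(u,v)$ everywhere.\end{lem}

\proof It is enough to treat $I=[0,1]$. Indeed, we can then move $X_n$ to the nearest point of $[\frac1{n+2},1-\frac1{n+2}]$ and apply an increasing homeomorphism from $[0,1]$ onto $\overline I$.

\step Let $(q_i)$ enumerate $\mathbb Q\cap(0,1)$, and let $c^i$ be a counter for $\{v\geq q_i\}$. At a given point, say that $i$ is active at time $n\geq1$ if $c^i_n>c^i_{n-1}$ and $c^j_n\geq i$ for each $j<i$ with $q_j<q_i$. Let $V_n$ be the largest $q_i$ such that $i\leq n$ is active at time $n$, and $0$ if there is none.

If $q_i\leq v$, then all the counters involved tend to infinity, so $i$ is active infinitely often. Thus $\overline V\geq v$. If $v<q_j$, then $c^j$ is bounded by some integer $l$. An index $i$ with $q_i>q_j$ is active only finitely often, and it is never active if $i>\max(j,l)$. So $V_n\leq q_j$ eventually. Therefore $\overline V=v$. By symmetry there is a process $U$ with values in $[0,1]$ and $\underline U=u$.

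\step We set $X_0:=0$, $X_{2n+1}:=\max(X_{2n},V_n)$ and $X_{2n+2}:=\min(X_{2n+1},U_n)$. Clearly $\overline X\geq v$ and $\underline X\leq u$. Let $r>v$. As $u\leq v$, there is $n$ such that $U_n<r$ and $V_m<r$ for all $m>n$. Then $X_p<r$ for all $p\geq2n+2$. So $\overline X=v$, and similarly $\underline X=u$.\qed

\begin{defi} A {\bf clock} is a pair of processes $(T_n,R_n)_{n\in\omega}$ such that, with $T:=\sup_nT_n$,

(1) $T_0=0$, $0\leq T_{n+1}-T_n\leq1$ and $0\leq R_n\leq1$ everywhere,

(2) $T_{n+1}-T_n\to0$ and $R_n\to0$ everywhere,

(3) $\E e^T<\infty$, and $\E_n(T-T_n)\leq R_n$ almost surely.\end{defi}

The essential point is that (2) holds at all points, including those where $T=\infty$. To construct clocks we use an idea of Coifman and Rochberg [C-R]: the square root of a maximal function is an $A_1$ weight, and the logarithm of such a weight has bounded mean oscillation.

\begin{lem}\label{clock} For each null set $H$ there is a clock with $T=\infty$ on $H$.\end{lem}

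\proof As the algebra $\cal A$ generates $\cal S$, we can cover $H$, for each $j$, by a sequence of elements of $\cal A$ whose probabilities sum to at most $2^{-j}$. Merging these covers gives a sequence in $\cal A$, with summable probabilities, which covers each point of $H$ infinitely often. We discard finitely many terms and take unions over consecutive finite blocks. This gives sets $A_k\in{\cal S}_{n_k}$, with $(n_k)$ strictly increasing, such that $P(A_k)\leq4^{-k}$ and each point of $H$ is in infinitely many $A_k$.

\step Fix $k$. Choose versions of $\E_n1_{A_k}$ with values in $[0,1]$, equal to $1_{A_k}$ if $n\geq n_k$. We set
$$Y_n:=4^{-k}+\E_n1_{A_k},\qquad B^k_n:=\max_{m\leq n}\sqrt{Y_m},\qquad B^k:=B^k_{n_k}.$$
Note that $B^k_n=B^k$ if $n\geq n_k$, and $B^k\geq1$ on $A_k$. Writing $b:=B^k_n$ and $b':=B^k_{n+1}$, we have
$$b'+\frac{Y_{n+1}}{b'}\leq b+\frac{Y_{n+1}}b.$$
Indeed, this is trivial if $b'=b$, and otherwise $Y_{n+1}=b'^2$ and it reads $2bb'\leq b^2+b'^2$. Thus $(B^k_n+Y_n/B^k_n)_n$ is a bounded supermartingale. As $Y_n\leq(B^k_n)^2$, it follows that
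$$\E_nB^k\leq2B^k_n\quad\mbox{almost surely.}$$
In particular $\E B^k\leq2\E\sqrt{Y_0}\leq2\sqrt2\cdot2^{-k}$.

\step We define functions with values in $[0,\infty]$ by
$$B_n:=1+\sum_kB^k_n,\qquad B:=1+\sum_kB^k,\qquad Q_n:=\sum_{k:\,n_k>n}B^k_n.$$
Then $B_n$ increases to $B$ everywhere, $B$ is integrable, and $B=\infty$ on $H$. The previous point gives $\E_n(B-B_n)\leq Q_n$ almost surely. Moreover $Q_n\leq\sum_{k:\,n_k>n}B^k$, so $Q_n\to0$ at every point where $B<\infty$.

\step Let $a_m:=1-B_m/B_{m+1}$ if $B_{m+1}<\infty$, and $a_m:=1$ otherwise. We set $S_n:=\sum_{m<n}a_m$ and $S:=\sum_ma_m$. Where $B<\infty$, we have
$$S-S_n\leq\frac{B-B_n}{B_n},$$
and in particular $1+S\leq B$. Where $B=\infty$, we have $S=\infty$. This is clear if some $B_n$ is infinite. Otherwise $S_p-S_n\geq1-B_n/B_p$ for $p>n$, so every tail of the series is at least $1$.

\step Finally, we set
$$T_n:=\log(1+S_n),\qquad R_n:=\frac{\min(1,Q_n)}{1+S_n}.$$
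Then $T=\infty$ on $H$. As $T_{n+1}-T_n\leq a_n/(1+S_n)$, (1) holds. Where $B=\infty$, (2) holds because $S_n\to\infty$. Elsewhere it holds because $a_n\to0$ and $Q_n\to0$. We have $e^T\leq B$. By concavity of the logarithm, and since $B_n\geq\max(1,Q_n)$,
$$\E_n(T-T_n)\leq\frac{\E_n(S-S_n)}{1+S_n}\leq\frac{Q_n}{(1+S_n)B_n}\leq R_n$$
almost surely. This proves (3).\qed

The next lemma is the core of the paper. It says that a clock turns any process into a martingale.

\begin{lem}\label{shadow} Let $(T_n,R_n)$ be a clock, $X$ be a process with values in $I$, and $\varepsilon>0$. Then there are a martingale $f$ with values in $I$ and a constant $\kappa$ such that

(1) $|f_n|\leq\kappa+\E_nT$ almost surely, and $f_{n+1}-f_n\to0$ everywhere,

(2) $f$ has a finite limit at every point where $T<\infty$,

(3) $(\underline f,\overline f)=(\underline X,\overline X)$ at every point where $T=\infty$,

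(4) $\{(\underline f,\overline f)\neq(\underline X,\overline X)\}\setminus D(X)$ has probability less than $\varepsilon$.\end{lem}

\proof We may assume that $X_0$ is a constant $x_0\in I$.

\step We first modify $X$, with (4) in view. Egorov's theorem gives a measurable set $L\subseteq\Omega\setminus D(X)$ with $P(\Omega\setminus(D(X)\cup L))<\varepsilon$, and non-negative reals $\delta_m\to0$, such that $|X_n-X_m|\leq\delta_m$ on $L$ whenever $m\leq n$. Let $\sigma$ be the least $n$ such that $|X_n-X_m|>\delta_m$ for some $m\leq n$, with $\sigma:=\infty$ if there is none. This is a stopping time, $\sigma\geq1$, and $\sigma=\infty$ on $L$.

The process $C_n:=X_{\min(n,\sigma-1)}$ satisfies $|C_n-C_m|\leq\delta_m$ everywhere if $m\leq n$. So it has a limit $C$ with values in $I$, and $|C-C_n|\leq\delta_n$. We set
$$X'_k:=C\mbox{ if }k<\sigma,\qquad X'_k:=X_k\mbox{ if }k\geq\sigma.$$
The sequence $X'$ need not be adapted, but it has the same lower and upper limits as $X$ everywhere.

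\step Let $\ell_0:=0$ and $\ell_{k+1}:=\ell_k+1+|X'_{k+1}-X'_k|$. At each point of $\Omega$, let $\Gamma:[0,\infty)\to I$ be the function which is affine on each $[\ell_k,\ell_{k+1}]$ and satisfies $\Gamma(\ell_k)=X'_k$. It is $1$-Lipschitz. As $T_n\leq n\leq\ell_n$, $\Gamma(T_n)$ is a Borel function of $T_n,X'_0,\dots,X'_n$.

On $\{\sigma\leq n\}$ we have $C=C_n$, so $\Gamma(T_n)$ is ${\cal S}_n$-measurable on this set. On $\{\sigma>n\}$ we have $\Gamma(T_n)=C$. Let $V_n$ be $\Gamma(T_n)$ on the first set and $C_n$ on the second one. Then $V$ is a process with values in $I$, and $|V_n-\Gamma(T_n)|\leq\delta_n$ everywhere.

\step The variable $\xi:=\Gamma(T)$ is defined almost surely, and $|\xi|\leq\kappa+T$, where $\kappa:=|x_0|+\delta_0$. As $|\xi-V_n|\leq T-T_n+\delta_n$, we have almost surely
$$\E_n\xi\in I\quad\mbox{and}\quad|\E_n\xi-V_n|\leq R_n+\delta_n.$$
Take a version of $\E_n\xi$, and replace it with $V_n$ on the ${\cal S}_n$-measurable null set where one of these two properties fails. This defines a martingale $f$ with values in $I$ such that
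$$|f_n-\Gamma(T_n)|\leq R_n+2\delta_n\to0\quad\mbox{everywhere.}$$

\step Property (1) follows, since $\Gamma$ is Lipschitz and $T_{n+1}-T_n\to0$. If $T<\infty$, then $f_n\to\Gamma(T)$, which gives (2). Assume that $T=\infty$. Each $t\geq0$ lies in some $[T_n,T_{n+1}]$, and the lengths of these intervals tend to zero. Therefore
$$\overline f=\limsup_n\Gamma(T_n)=\limsup_{t\to\infty}\Gamma(t)=\limsup_kX'_k=\overline X,$$
and similarly for the lower limits. This is (3). On $L$, the function $\Gamma$ is constant and equal to $C=\lim_nX_n$, which gives (4).\qed

\noindent{\bf Proof of Theorem \ref{main}.} Clearly (c) implies (b), and (b) implies (a) by Doob's convergence theorem. Assume (a). Lemma \ref{rep} gives $X$, Lemma \ref{clock} gives a clock with $T=\infty$ on $H\cup D(u,v)$, and Lemma \ref{shadow} then gives $f$. Where $T=\infty$, we have $(\underline f,\overline f)=(u,v)$. The other points lie outside $D(u,v)$ and outside $D(f)$. So $f$ realizes $(u,v)$ and its error set avoids $H$. This set has probability less than $\varepsilon$ by (4). Finally, $\E e^{|f_n|}\leq\E e^{\kappa+T}$ by (1) and Jensen's inequality.\qed

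\section{Computability and uniformity}

In this section we work on the Cantor space. The martingale in Lemma \ref{shadow} is defined from its limit, and this is not a computable operation. We replace it with a construction which proceeds forward in time. A martingale is {\bf computable} if its values can be computed to any precision, and {\bf exactly computable} if it is a computable map into $\mathbb Q$.

The substitute for a clock is built from two standard devices, Doob's upcrossing strategies and the savings strategy.

\begin{lem}\label{driver} Let $d$ be a computable non-negative martingale. Then there is an exactly computable martingale $Z$, with $Z(\emptyset)=0$, such that

(1) $Z(t)\geq Z(s)-1$ if $s\subseteq t$,

(2) $Z$ has a limit in $(-\infty,\infty]$ at every point,

(3) this limit is $\infty$ on $D(d)$.\end{lem}

\proof Compute rationals $r(s)$ within $2^{-|s|}$ of $d(s0)-d(s)$, and a rational $d'(\emptyset)\geq d(\emptyset)+3$. Set $d'(s0):=d'(s)+r(s)$ and $d'(s1):=d'(s)-r(s)$. Then $d'\geq1$, and $d'-d$ converges everywhere. So we may assume that $d$ is exactly computable and $d\geq1$.

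\step We define martingales $Z^i$ along each $\beta$ by $Z^i_0:=0$ and $Z^i_{n+1}-Z^i_n:=w^i_n(d_{n+1}-d_n)$. The stake $w^i_n\geq0$ depends only on $\beta|n$. It is constant on each of a sequence of periods $[\rho,\rho')$, and zero outside them. A period with stake $w$ ends at the first time $\rho'>\rho$ such that $wd_{\rho'}\geq1$, if there is one.

For $i=0$, the first period starts at time $0$, each later one starts when the previous one ends, and the stake is $1/(2d_\rho)$. Let $(a_i,b_i)_{i\geq1}$ be a computable enumeration of the pairs of rationals with $0<a_i<b_i$. For $i\geq1$, a period starts whenever $n\geq i$, $d_n\leq a_i$ and no period is in progress. The stake is $1/b_i$.

\step We have $0\leq wd_n<1$ during a period, and $wd_n\geq1$ at its end. So $Z^i$ increases between any time of a period and the end of that period, and it loses at most $1$ between two times of the same period. Hence $Z^i$ satisfies (1). A complete period yields a gain of at least $\frac12$ if $i=0$, and at least $1-a_i/b_i$ otherwise. Thus $Z^i_n\to\infty$ if infinitely many periods are completed.

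If $\beta\in D(d)$, this happens for some $i$: take $i=0$ if $d$ is unbounded along $\beta$, and otherwise take $i$ with $\underline d(\beta)<a_i<b_i<\overline d(\beta)$. If $\beta\notin D(d)$, then each $(w^i_n)_n$ is eventually constant, so each $Z^i$ has a finite limit at $\beta$.

\step We set $Z:=\sum_i2^{-i-1}Z^i$. As $Z^i_n=0$ for $n\leq i$, $Z$ is exactly computable. It satisfies (1) and (3). If $\beta\notin D(d)$ and $j\in\omega$, then the sum of the terms with $i<j$ converges at $\beta$, and the sum of the others never drops by more than $2^{-j}$. So $\underline Z(\beta)\geq\overline Z(\beta)-2^{-j}$, and (2) follows.\qed

We now steer a bounded martingale by means of $Z$. This refines the alternation of upward and downward phases used in [F-Kj-N-S].

\begin{lem}\label{track} Let $d$ be as above, and let $X:2^{<\omega}\to\mathbb Q\cap[0,1]$ be computable. Then there is an exactly computable $f\in{\cal M}$ such that $(\underline f,\overline f)=(\underline X,\overline X)$ on $D(d)\cup D(f)$.\end{lem}

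\proof Let $Z$ be given by Lemma \ref{driver}. By (1) and the martingale identity, $|Z_{n+1}-Z_n|\leq1$. We work along $\beta$. Let $\eta_k:=\frac1{k+4}$, and let $y_k$ be the point of $[2\eta_k,1-2\eta_k]$ nearest to $X(\beta|k)$. We set $\tau_0:=0$, and let $\tau_{k+1}$ be the first $n>\tau_k$ with $\eta_k(Z_n-Z_{\tau_k})\geq1$, if there is one. We define $f_0:=\frac12$ and
$$f_n:=f_{\tau_k}+\eta_k(Z_n-Z_{\tau_k})(y_k-f_{\tau_k})\quad\mbox{if }\tau_k\leq n\leq\tau_{k+1}.$$
As $\tau_k\geq k$, the number $y_k$ is known at time $\tau_k$. So $f$ is an exactly computable martingale.

The coefficient $\eta_k(Z_n-Z_{\tau_k})$ lies in $[-\eta_k,1+\eta_k]$, and in $[1,1+\eta_k]$ if $n=\tau_{k+1}$. By induction on $k$, we see that $f_{\tau_k}\in[\eta_k,1-\eta_k]$, that $f_n$ stays within $\eta_k$ of the segment joining $f_{\tau_k}$ and $y_k$, and that $|f_{\tau_{k+1}}-y_k|\leq\eta_k$. In particular $f\in{\cal M}$.

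If $Z$ has a finite limit at $\beta$, then only finitely many $\tau_k$ are finite, so $f$ converges at $\beta$. Thus $Z$ tends to infinity on $D(d)\cup D(f)$. At a point of this set all the $\tau_k$ are finite, and the estimates above show that $(f_n)$, $(y_k)$ and $(X(\beta|k))$ have the same lower and upper limits.\qed

\noindent{\bf Proof of Theorem \ref{comp}.} (a) $\Rightarrow$ (b) Using counters, we find a computable relation $J$ such that $\beta\in B$ if and only if, for some $i$, $J(i,\beta|n)$ holds for infinitely many $n$. If $|s|=2n$, let $X(s)$ be $2^{-i}$ for the least $i\leq n$ with $J(i,s|n)$. In all other cases let $X(s):=0$. Then $\underline X=0$ and $B=\{\overline X>0\}=D(X)$. Let $d$ witness that $B$ is computably null, so that $B\subseteq D(d)$. Lemma \ref{track} gives $f$ with $B\subseteq D(f)\subseteq D(X)=B$.\medskip

\noindent (b) $\Rightarrow$ (a) The definition of $D(f)$ shows that it is ${\it\Sigma}^0_3$. If $Z$ is given by Lemma \ref{driver} for $d:=f$, then $Z+1$ witnesses that $D(f)$ is computably null.\qed

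\noindent{\bf Proof of Corollary \ref{unif}.} The condition in (a) is necessary, by Theorem \ref{LZ} and because the relation ``$\beta\in D(f)$'' is Borel. For the converse we use Louveau's theorem [L]: a Borel set $B$ with $G_{\delta\sigma}$ sections can be written
$$B=\bigcup_i\bigcap_j\bigcup_{s\in2^{<\omega}}K_{i,j,s}\times N_s,$$
where the $K_{i,j,s}\subseteq\omega^\omega$ are Borel. In case (b) we have such a representation with clopen $K_{i,j,s}$.

The proof of (a) $\Rightarrow$ (b) above is a single oracle algorithm. Its input can be taken to be the set $\{(i,j,s)\mid\alpha\in K_{i,j,s}\}$, together with rational approximations of a non-negative martingale $d_\alpha$ unbounded along each point of $B_\alpha$. Each value of its output depends on finitely many entries of the input. So it is enough to choose $d_\alpha$ as a Borel function of $\alpha$ in case (a), and as a constant in case (b).

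In case (b), take $(\E_nT)_n$, for a clock with $T=\infty$ on $\bigcup_\alpha B_\alpha$. In case (a), the open sets $\bigcap_{j\leq l}\bigcup\{N_s\mid\alpha\in K_{i,j,s}\}$ decrease with $l$ to a null set. Let $U_{i,k}(\alpha)$ be the first of them with measure at most $2^{-i-k}$. Then $d_\alpha(s):=2^{|s|}\sum_{i,k}\lambda(U_{i,k}(\alpha)\cap N_s)$ is Borel in $\alpha$, and it is a martingale tending to infinity on $B_\alpha$.\qed

\section{Consequences of the main theorem}

\noindent{\bf (A) Oscillations and sets of divergence}\bigskip

\noindent{\bf Proof of Corollary \ref{osc}.} (a) If $f$ is a non-negative martingale and $r>0$, then
$$\{\osc(f)\geq r\}=\bigcap_m\bigcup_{p,q\geq m}\{|f_p-f_q|>r-2^{-m}\}$$
is $G_\delta$, and it is null by Doob's theorem. Conversely, if $o$ satisfies the condition, then $(0,o)$ is admissible and $D(0,o)$ is null. We apply Theorem \ref{main} with $I=[0,1]$ or $I=[0,\infty)$.\medskip

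\noindent (b) By (a), $D(f)$ is a null $G_{\delta\sigma}$ set. Conversely, let $(G_k)$ be a sequence of null $G_\delta$ sets, and $o:=\sup_k2^{-k}1_{G_k}$. For $r>0$, the set $\{o\geq r\}$ is a finite union of $G_k$'s, hence a null $G_\delta$ set. So (a) gives $f$ with $D(f)=\{o>0\}=\bigcup_kG_k$.\qed

\noindent{\bf (B) The size of the error set}\bigskip

The two smallness requirements in Theorem \ref{main}.(c) cannot be improved, even for $I=[0,1]$. For $\beta\in2^\omega$, let $p_\beta$ be the pair $(1_{\{\beta\}},1_{\{\beta\}})$. It is admissible, and $D(p_\beta)$ is empty.

\begin{prop}\label{sharp} We work on the Cantor space.

\noindent (a) If $f\in{\cal M}$ realizes $p_\beta$ and its error set avoids $\beta$, then this set is not null.

\noindent (b) If $H$ is not null, then there is $\beta$ such that the error set of every $f\in{\cal M}$ realizing $p_\beta$ meets $H$.\end{prop}

\proof Recall that $f(s)$ is the mean over $N_s$ of the almost everywhere limit of $f$.

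(a) Otherwise this limit is zero almost everywhere, so $f=0$ and $f$ does not tend to $1$ at $\beta$.

(b) Let $H^*$ be a measurable hull of $H$. By the Lebesgue density theorem, some $\beta\in H$ is a density point of $H^*$. If $f$ tends to zero on $H\setminus\{\beta\}$, then it does so almost everywhere on $H^*$. Hence $f(\beta|n)\leq2^n\lambda(N_{\beta|n}\setminus H^*)\to0$, and $\beta$ is in the error set.\qed

\section{Arbitrary martingales on the Cantor space}

We now prove Theorem \ref{all}. Given a clock on the Cantor space, we denote by $Z$ the martingale $(\E_nT)_n$. No nonempty element of ${\cal S}_n$ is null, so
$$0\leq T_n\leq Z_n\leq T_n+R_n\leq n+1$$
everywhere. In particular $Z_n\to T$ everywhere.

We start with the necessity of the two conditions. That of (1) is classical (see [G]), and we recall the short argument.

\begin{lem}\label{nec} If a martingale $f$ realizes $(u,v)$, then Conditions (1) and (2) of Theorem \ref{all} hold.\end{lem}

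\proof (1) For each integer $b\geq f(\emptyset)$, let $f^b$ be obtained by keeping $f$ constant from the first node $s$ with $\max(f(s0),f(s1))>b$. This martingale is bounded above, so it converges almost everywhere. Let $a$ be an integer, and $\beta$ be a density point of $K:=\{\sup_nf_n\leq a\}$. For large $n$, both $N_{(\beta|n)0}$ and $N_{(\beta|n)1}$ meet $K$, so $f\leq a$ at both successors of $\beta|n$. Thus $f=f^b$ along $\beta$ for some $b$. It follows that $f$ converges almost everywhere on $\{\overline f<\infty\}$. By symmetry, it does so on $\{\underline f>-\infty\}$.

(2) Assume that $N_s\setminus W$ is null and $v>-\infty$ on $N_s$. Take a clock with $T=\infty$ on $N_s\setminus W$. Then $f+Z$ has upper limit $+\infty$ at every point of $N_s$. This is absurd, since we can go from $s$ along a branch on which $f+Z$ never increases. The argument for $u$ is symmetric.\qed

For the converse, we fix $(u,v)$ satisfying (1) and (2), a null set $H$, and a clock with $T=\infty$ on $H\cup(D(u,v)\setminus W)$. Pushing a martingale up on $W$ has to be compensated somewhere outside $W$. The next lemma shows where.

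\begin{lem}\label{sink} Let $s\in2^{<\omega}$ and $\theta\in\{-1,1\}$. Then there are a nonempty closed set $F\subseteq N_s\setminus W$ and a non-negative martingale $h$, with $h(s)=1$ and $h(t)=0$ whenever $N_t\cap F=\emptyset$, such that one of the following holds:

(i) $h$ and $Z$ have finite limits at every point of $F$,

(ii) $F=\{\gamma\}$, $u(\gamma)=v(\gamma)=-\theta\infty$, and $h(\gamma|n)=2^{n-|s|}$ for all $n$.\end{lem}

\proof If $N_s\setminus W$ is null, then Condition (2) provides $\gamma$, and we take $h$ as in (ii).

Otherwise there is a closed set $F\subseteq(N_s\setminus W)\cap\{T<\infty\}$ of positive measure. Then $Z$ has a finite limit at each point of $F$. Take a second clock $(T'_n,R'_n)$, with $T'=\infty$ at the points of $F$ which are not density points of $F$. We set $h'_n:=\E_n(1_Fe^{-T'})$. Then
$$|h'_n-e^{-T'_n}\,\E_n1_F|\leq\E_n(T'-T'_n)\leq R'_n\to0.$$
At each point of $F$, either $T'_n\to\infty$ or $\E_n1_F\to1$. In both cases $h'$ converges. As $h'(s)>0$, we can set $h:=h'/h'(s)$.\qed

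\noindent{\bf Proof of Theorem \ref{all}.} It remains to construct a martingale realizing $(u,v)$. As $(u,v)$ is admissible, we can write $W=\bigcap_kO_k$, with $O_k$ open.

\step We define an auxiliary martingale $g$ by stages along each branch. Stage $0$ starts at $\emptyset$, with $g(\emptyset):=0$. Assume that stage $k$ starts at $s$ and that $g(s)$ is defined. Let $F,h$ be given by Lemma \ref{sink} for $s$ and $\theta:=(-1)^k$. We set
$$b:=k+1+|g(s)|,\qquad a:=Z(s)+b-\theta g(s)>0,$$
$$g(t):=\theta\big(Z(t)+b-ah(t)\big).$$
This formula gives the right value at $s$. We use it for $t\supseteq s$, up to and including the first node $t$ of the branch with $N_t\cap F=\emptyset$, if there is one. We call this node the {\bf exit}. It strictly extends $s$, and
$$(-1)^kg(t)\geq Z(t)+k\quad\mbox{at the exit }t.$$
We then keep $g$ constant until the first node $s'\supseteq t$ with $N_{s'}\subseteq O_k$, if there is one, and stage $k+1$ starts at $s'$. For each node, the values of $g$ at this node and at its two successors are either equal or given by one and the same formula above. So $g$ is a martingale.

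\step Let $X$ be given by Lemma \ref{rep} with $I=\mathbb R$, and let $\varepsilon>0$. We apply Lemma \ref{shadow} to our clock and to the process $X-g$. This gives a martingale $\tilde f$ with $|\tilde f|\leq\kappa+Z$. We set $f:=\tilde f+g$ and fix $\beta\in2^\omega$. There are three cases.

\step Assume that $\beta\in W$. Then $\beta$ belongs to none of the closed sets $F$ and to all of the open sets $O_k$, so it goes through all the stages. At the exit $t$ of stage $k$ we have $(-1)^kf(t)\geq k-\kappa$. Thus $(\underline f,\overline f)=(-\infty,+\infty)=(u,v)$ at $\beta$.

\step If $\beta\notin W$, then there is a last stage along $\beta$. Assume that this stage is of type (ii), with $\beta=\gamma$. Then
$$\theta f(\beta|n)\leq\kappa+2(n+1)+b-a2^{n-|s|}$$
for $n\geq|s|$. So $f$ tends to $-\theta\infty=u(\beta)=v(\beta)$ at $\beta$.

\step In the remaining case, either $g$ is eventually constant along $\beta$, or $\beta$ belongs to a set $F$ of type (i) attached to its last stage. So $g$ has a finite limit $l$ at $\beta$, and $X-g$ has lower and upper limits $u(\beta)-l$ and $v(\beta)-l$. If $T(\beta)=\infty$, then $(\underline f,\overline f)=(u,v)$ at $\beta$, by Lemma \ref{shadow}.(3). If $T(\beta)<\infty$, then $\beta\notin H\cup D(u,v)$, and $f$ has a finite limit at $\beta$ by Lemma \ref{shadow}.(2).

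Thus $f$ realizes $(u,v)$. Its error set avoids $H$, and it is contained in the set of measure less than $\varepsilon$ in Lemma \ref{shadow}.(4).\qed

The obstruction (2) disappears if we only look at the oscillation.

\begin{cor} A function $o:2^\omega\to[0,\infty]$ is the oscillation of a real-valued martingale if and only if $\{o\geq r\}$ is $G_\delta$ for each $r>0$ and $\{0<o<\infty\}$ is null.\end{cor}

\proof The conditions are necessary, by the formula in the proof of Corollary \ref{osc} and by Lemma \ref{nec}. Conversely, let $X$ be given by Lemma \ref{rep} for the pair $(0,o)$. We apply Lemma \ref{shadow} to $X$ and to a clock with $T=\infty$ on $\{0<o<\infty\}$. This gives a martingale $\tilde f$ whose increments tend to zero, with $\osc(\tilde f)=o$ on $\{o<\infty\}$.

Let $(c_n)$ be a counter for the $G_\delta$ set $\{o=\infty\}$. Let $g$ be a martingale such that $g_{n+1}-g_n=\pm n$ if $n\geq1$ and $c_n>c_{n-1}$, and $g_{n+1}=g_n$ otherwise. Where $o<\infty$, $g$ is eventually constant. Where $o=\infty$, the increments of $\tilde f+g$ are unbounded. So $\osc(\tilde f+g)=o$.\qed

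\noindent{\bf Questions.} Theorem \ref{main} holds for every filtration, but our proof of Theorem \ref{all} uses the dyadic structure.\medskip

\noindent (1) {\it Which admissible pairs are realized by martingales that need not be $L^1$-bounded, for an arbitrary filtration?}\medskip

Our arguments are also specific to conditional expectations.\medskip

\noindent (2) {\it Can the lower and upper limits be prescribed in the same way for the localized operators considered in {\rm [Ka2]}?}

\section{References}

\noindent [C-R]\ \ R. R. Coifman and R. Rochberg, Another characterization of BMO, {\it Proc. Amer. Math. Soc.} 79 (1980), 249--254

\noindent [E]\ \ M. Elekes, J. Flesch, V. Kiss, D. Nagy, M. Po\'or and A. Predtetchinski, Games characterizing limsup functions and Baire class 1 functions, {\it J. Symb. Log.} 87 (2022)

\noindent [F-Kj-N-S]\ \ C. Freer, B. Kjos-Hanssen, A. Nies and F. Stephan, Algorithmic aspects of Lipschitz functions, {\it Computability} 3 (2014), arXiv:1402.2429

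\noindent [G]\ \ R. F. Gundy, Martingale theory and pointwise convergence of certain orthogonal series, {\it Trans. Amer. Math. Soc.} 124 (1966), 228--248

\noindent [H]\ \ A. Hejn\'y, Typical martingale diverges on a co-$\sigma$-porous set, arXiv:2609.03793

\noindent [Kal-S]\ \ O. Kalenda and J. Spurn\'y, Typical martingale diverges at a typical point, arXiv:1311.0194

\noindent [Ka1]\ \ G. A. Karagulyan, Complete characterization of sets of divergence points of Fourier--Haar series, {\it J. Contemp. Math. Anal.} 45 (2010)

\noindent [Ka2]\ \ G. A. Karagulyan, On the convergence sets of operator sequences on spaces of homogeneous type, {\it Sb. Math.} 215, 8 (2024), 1065--1090

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [Le-Z]\ \ D. Lecomte and M. Zelen\'y, Universal and complete sets in martingale theory, arXiv:1512.05966

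\noindent [L]\ \ A. Louveau, A separation theorem for ${\it\Sigma}^1_1$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363--378

\noindent [Lu]\ \ M. A. Lunina, The set of points of unbounded divergence of series in the Haar system, {\it Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1976)

\noindent [N]\ \ A. Nies (editor), Logic Blog 2011, arXiv:1403.5721

\noindent [P-La]\ \ G. Petruska and M. Laczkovich, Baire 1 functions, approximately continuous functions and derivatives, {\it Acta Math. Acad. Sci. Hungar.} 25 (1974), 189--212

\noindent [St]\ \ W. Stepanoff, Sur les suites des fonctions continues, {\it Fund. Math.} 11 (1928)

\noindent [Za]\ \ Z. Zahorski, Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue, {\it Bull. Soc. Math. France} 74 (1946), 147--178

\end{document}
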